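\documentclass[11pt,reqno]{amsart}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\md}[1]{\ (\operatorname{mod}\, #1)}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cB{\mathcal{B}}
\newcommand\ns{n^{\flat}}

\begin{document}

\title{A short proof of the Green--Soundararajan theorem on $x^2+dy^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large must $\Delta$ be before the forms $x^2+dy^2$, $d\leq\Delta$, together represent a given proportion of the integers up to $N$? Green and Soundararajan showed that $\Delta=(\log N)^{\log 2}2^{\alpha\sqrt{\log\log N}}$ gives the proportion $\Phi(\alpha)+o(1)$, with $\Phi$ the standard normal distribution function.

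We give a short proof. The theorem is reduced to that of Erd\H{o}s and Kac by means of the large sieve, the Siegel--Walfisz theorem and a count of lattice points in an ellipse.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given $\Delta$, call a positive integer \emph{covered} if it equals $x^2+dy^2$ for some integers $x,y,d$ with $1\leq d\leq\Delta$. The purpose of this paper is to give a short proof of the following result of Green and Soundararajan \cite{GS}.

\begin{theorem}[Main theorem]\label{main}
Let $\Delta=(\log N)^{\log 2}2^{\alpha\sqrt{\log\log N}}$. As $N\to\infty$, uniformly in the real number $\alpha$, the number of covered integers $n\leq N$ is $(\Phi(\alpha)+o(1))N$, where
\[
\Phi(\alpha)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\alpha}e^{-t^2/2}\,dt.
\]
\end{theorem}

Before \cite{GS}, Hanson and Vaughan \cite{HV} had shown that $\Delta=\log N(\log\log N)^{3+\varepsilon}$ covers almost all $n\leq N$, and that $\Delta=\log N\log\log N$ covers a positive proportion. Diao \cite{Diao} reproved the second statement using only prime $d$. The proof in \cite{GS}, which is the only earlier proof of Theorem \ref{main} that we know, computes the variance of a weighted count of representations over the integers with exactly $k$ prime factors. That computation calls for Selberg's method uniformly in the discriminant, zero-free regions for class group $L$-functions of quadratic and biquadratic fields, congruence conditions on $d$ at all small primes, and moments of $L(1,\chi)$. None of these is used here.

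Write $k_0:=\log\log N$, and let $\omega(n)$ be the number of distinct primes dividing $n$. As in \cite{GS}, the main theorem comes from two bounds which compare $\Delta$ with $2^{\omega(n)}$. In both we assume that
\begin{equation}\label{range}
2^{0.9k_0}\leq\Delta\leq 2^{1.1k_0}.
\end{equation}

\begin{theorem}[Upper bound]\label{upper}
At most $O(N/k_0)$ of the integers $n\leq N$ with $2^{\omega(n)}\geq k_0^4\Delta$ are covered.
\end{theorem}

\begin{theorem}[Lower bound]\label{lower}
All but $O(N/k_0)$ of the integers $n\leq N$ with $2^{\omega(n)}\leq k_0^{-7}\Delta$ are covered.
\end{theorem}

The counterpart of Theorem \ref{lower} in \cite{GS} has the exponent $3$ in place of $7$, and a larger exceptional set. The value of this exponent has no bearing on Theorem \ref{main}.

The upper bound is easy, and our proof is a trimmed version of that in \cite[Section 4]{GS}. For the lower bound, we separate two questions which \cite{GS} answers simultaneously. Is there a prime $d\leq\Delta$ such that all odd prime factors of $n$ split in $\Q(\sqrt{-d})$? And if so, is some ideal of norm $n$ principal?

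To answer the first, we go through the prime factors of $n$ in increasing order, striking out at each step those $d$ for which the current prime does not split. The small prime factors are dealt with all at once by the large sieve. After that, the key observation is that \emph{any} set of surviving $d$, unless it is tiny, is cut almost exactly in half by nearly every large prime. A union bound then shows that, for almost all $n$, no step removes much more than half of the survivors. In this way we never have to count integers with a prescribed number of prime factors.

The second question concerns one field at a time, and here there is room to spare, since about $\Delta$ ideals of norm $n$ are distributed among only about $\Delta^{1/2}$ classes. A mean square over all $n\leq N$ bounds the number of failures so well that we can simply sum over $d$. Correlations between different class groups therefore never arise.

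Several ingredients are borrowed. The use of prime $d$ is from \cite{Diao,GS}, and our treatment of the prime $2$ is adapted from \cite{GS}. Passing from a genus to a single form for most $n$ is a theme going back to Bernays; see Bourgain and Fuchs \cite{BF} for discriminants up to $(\log N)^{\log 2-\delta}$. Our mean square is a classical Rankin--Selberg calculation, close to those in Blomer and Granville \cite{BG} and in \cite[Section 11]{GS}. The expansion over divisors in Lemma \ref{small} is standard, and Soundararajan and Vargas \cite[Section 4]{SV} use it to treat the first question on GRH when $\Delta\gg4^{\omega(n)}(\log n)^4$. Taking powers before applying the large sieve is a well-known device. So is exposing prime factors in increasing order; see for instance Maier and Tenenbaum \cite{MT}.
\vspace*{8pt}

\emph{Notation.} Throughout, $N$ is large, $p$ is a prime and $\tau$ is the divisor function. Implied constants are absolute unless a subscript indicates otherwise. From Section \ref{sec-upper} onwards \eqref{range} is in force, so that $\log\Delta\asymp k_0$ and $\Delta\leq\log N$.
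\vspace*{8pt}

\emph{Plan of the paper.} Section \ref{sec-main} derives Theorem \ref{main} from the two bounds. Section \ref{sec-back} states the classical facts that we need, and Section \ref{sec-upper} proves the upper bound. In Section \ref{sec-plan} we formulate one proposition for each of the two questions above, and in Section \ref{sec-deduce} we combine them to obtain the lower bound. The propositions are proved in Sections \ref{sec-split} and \ref{sec-class}.

\section{From the two bounds to the main theorem}\label{sec-main}

The Erd\H{o}s--Kac theorem \cite[Chapter III.4]{Ten} states that, uniformly in real $\beta$,
\begin{equation}\label{ek}
\#\{n\leq N:\omega(n)\leq k_0+\beta\sqrt{k_0}\}=(\Phi(\beta)+o(1))N.
\end{equation}
In Theorem \ref{main} we have $\Delta=2^{k_0+\alpha\sqrt{k_0}}$, so \eqref{range} holds when $|\alpha|\leq\sqrt{k_0}/10$. For such $\alpha$, Theorems \ref{upper} and \ref{lower} place the number of covered $n\leq N$, up to an error $O(N/k_0)$, between two values of the left side of \eqref{ek} with $\beta=\alpha+O(k_0^{-1/2}\log k_0)$. This proves the theorem in that range. The remaining $\alpha$ follow, because the number of covered integers is non-decreasing in $\alpha$ and $\Phi(-\sqrt{k_0}/10)=1-\Phi(\sqrt{k_0}/10)=o(1)$.

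We remark that R\'enyi and Tur\'an obtained the error $O(k_0^{-1/2})$ in \eqref{ek}; see again \cite[Chapter III.4]{Ten}. With this input, the $o(1)$ in Theorem \ref{main} becomes $O(k_0^{-1/2}\log k_0)$.

\section{Background on primes and quadratic fields}\label{sec-back}

\subsection{Primes and characters}
Besides the prime number theorem and Mertens' estimates, we use three textbook results. The first is Tur\'an's inequality \cite[Chapter III.3]{Ten},
\begin{equation}\label{turan}
\sum_{n\leq N}(\omega(n)-k_0)^2\ll Nk_0.
\end{equation}
The second is the Siegel--Walfisz theorem \cite[Chapter 22]{Dav}: if $A>0$ and $\chi$ is a non-principal Dirichlet character of modulus at most $(\log x)^A$, then
\begin{equation}\label{sw}
\sum_{p\leq x}\chi(p)\ll_A x(\log x)^{-A}.
\end{equation}
The third is the large sieve \cite[Chapter 27]{Dav}: for $Q,X\geq1$ and complex numbers $c_\ell$,
\begin{equation}\label{ls}
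\sum_{q\leq Q}\ \sum_{\substack{\chi \bmod q\\ \text{primitive}}}\Big|\sum_{\ell\leq X}c_\ell\chi(\ell)\Big|^2\ll(X+Q^2)\sum_{\ell\leq X}|c_\ell|^2.
\end{equation}

\subsection{Ideals and class group characters}
The algebraic facts below may be found in \cite[Chapter 22]{IK} or \cite{Zag}. Let $d$ be a positive integer and $K=\Q(\sqrt{-d})$. Write $D$ for the discriminant of $K$, $h$ for its class number and $w\leq 6$ for its number of units. Then $|D|\leq4d$, every ramified prime divides $2d$, and a prime $p\nmid 2d$ splits exactly when $(\frac{-d}{p})=1$.

For a character $\psi$ of the class group, put
\[
r(n,\psi)=\sum_{\mathrm N\mathfrak a=n}\psi(\mathfrak a),\qquad r(n)=r(n,\psi_0),
\]
where $\mathfrak a$ runs over integral ideals and $\psi_0$ is the trivial character. These functions are multiplicative. They are real, since conjugation permutes the ideals of norm $n$ and inverts their classes. We have $r(p^j)=j+1$ if $p$ splits, $r(p^j)=1$ if $p$ ramifies, and $r(p^j)=1_{2\mid j}$ if $p$ is inert. In particular $|r(n,\psi)|\leq r(n)\leq\tau(n)$.

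When $d$ is an odd prime, genus theory describes the real characters as follows. If $d\equiv3\md4$, the only one is $\psi_0$. If $d\equiv1\md4$ there is exactly one more, and it takes the value $(\frac{\mathrm N\mathfrak a}{d})$ whenever $d\nmid\mathrm N\mathfrak a$.

The next lemma is the only analytic fact about class groups that we require.

\begin{lemma}\label{lattice}
Put $\lambda=2\pi h/(w\sqrt{|D|})$. For all $x\geq1$ and all $\psi$,
\begin{equation}\label{count}
\sum_{n\leq x}r(n,\psi)=1_{\psi=\psi_0}\lambda x+O(h\sqrt x).
\end{equation}
Moreover $\lambda\ll\log|D|$ and $h\ll\sqrt{|D|}\log|D|$.
\end{lemma}

\begin{proof}
To each ideal class corresponds a form $f(u,v)=au^2+buv+cv^2$ of discriminant $D$, with $|b|\leq a\leq c$, such that the number of ideals of norm $n$ in the class is $1/w$ times the number of representations of $n$ by $f$. The ellipse $f\leq x$ has area $2\pi x/\sqrt{|D|}$. Its perimeter is $O(\sqrt x)$, because $f(u,v)\geq\frac12(u^2+v^2)$. Each class thus contains $\lambda x/h+O(\sqrt x)$ ideals of norm at most $x$. Multiplying by $\psi$ and summing over classes gives \eqref{count}.

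Now take $x=C|D|$ with $C$ a large constant. The error in \eqref{count} is then at most $\lambda x/2$, so $\lambda x/2\leq\sum_{n\leq x}\tau(n)\ll x\log|D|$. The last two claims follow.
\end{proof}

For $d\leq\Delta$, with $\Delta$ as in \eqref{range}, we therefore have
\begin{equation}\label{sizes}
\lambda\ll k_0,\qquad h\ll k_0\Delta^{1/2}\ll\log N.
\end{equation}

\section{Proof of the upper bound}\label{sec-upper}

Write $\omega(n)=\omega_1(n)+\omega_2(n)$, where $\omega_1$ counts the prime factors up to $\Delta$ and $\omega_2$ the rest. Since
\[
\sum_{n\leq N}2^{\omega_1(n)}\leq N\prod_{p\leq\Delta}\Big(1+\frac1p\Big)\ll Nk_0,
\]
only $O(N/k_0)$ integers $n\leq N$ have $2^{\omega_1(n)}>k_0^2$. Discard these, and also the $O(N/\Delta)$ integers divisible by the square of a prime exceeding $\Delta$.

Suppose that a remaining $n$ has $2^{\omega(n)}\geq k_0^4\Delta$ and equals $x^2+dy^2$ with $d\leq\Delta$. In $\Q(\sqrt{-d})$ we then have $r(n)\geq 1$. A prime factor $p>\Delta$ of $n$ is unramified and divides $n$ exactly once, so it must split. Hence $r(n)\geq2^{\omega_2(n)}\geq k_0^2\Delta$. But $\sum_{n\leq N}r(n)\ll Nk_0$ by \eqref{count} and \eqref{sizes}, so each $d$ accounts for $O(N/(k_0\Delta))$ such $n$. Summing over $d\leq\Delta$ proves Theorem \ref{upper}.

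\section{The two steps of the lower bound}\label{sec-plan}

The first proposition supplies a field in which the odd prime factors of $n$ split.

\begin{proposition}\label{split}
Let $a$ be an odd integer. For all but $O(N/k_0)$ of the integers $n\leq N$ with $2^{\omega(n)}\leq k_0^{-7}\Delta$, there is a prime $d\leq\Delta$ with $d\equiv a\md8$ such that $(\frac{-d}{p})=1$ for every odd prime $p\mid n$.
\end{proposition}

The second says that when there are many ideals of a given norm, and genus theory presents no obstruction, one of them is almost always principal.

\begin{proposition}\label{class}
Let $d\leq\Delta$ be an odd prime and $K=\Q(\sqrt{-d})$. Let $\cB_d$ be the set of $n\leq N$ such that
\begin{enumerate}
\item $r(n)\geq\Delta^{4/5}$;
\item every real class group character equals $1$ on every ideal of norm $n$;
\item no ideal of norm $n$ is principal.
\end{enumerate}
Then $|\cB_d|\ll Nk_0^4\Delta^{-11/10}$.
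\end{proposition}

\section{Deducing Theorem \ref{lower} from Propositions \ref{split} and \ref{class}}\label{sec-deduce}

Let $n\leq N$ satisfy $2^{\omega(n)}\leq k_0^{-7}\Delta$, and write $n=4^tm$ with $4\nmid m$. It suffices to show that $m$ is covered.

Let $\cB$ be the union of the sets $\cB_d$, so that $|\cB|\ll Nk_0^4\Delta^{-1/10}$. Treating $t<k_0$ and $t\geq k_0$ separately, we see that the number of $n$ with $m\in\cB$ is $\ll k_0|\cB|+4^{-k_0}N\ll N/k_0$. After discarding $O(N/k_0)$ integers we may therefore assume that $m\notin\cB$, that $\omega(n)\geq0.9k_0$ (by \eqref{turan}), and that the conclusion of Proposition \ref{split} holds for each $a\in\{1,5,7\}$. Choose a prime $d$ as in that proposition, with
\[
d\equiv7\md8\ \text{ if $m$ is odd},\qquad d\equiv m-1\md8\ \text{ if $m\equiv2\md4$}.
\]

We check that $m$ satisfies conditions (1) and (2) of Proposition \ref{class}. Every odd prime factor of $m$ splits in $K=\Q(\sqrt{-d})$, and $2$ ramifies if $m$ is even. By \eqref{range},
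\[
r(m)\geq2^{\omega(n)-1}\geq2^{0.88k_0}\geq\Delta^{4/5},
\]
which is (1). If $m$ is odd then (2) is trivial, since $\psi_0$ is the only real character. If $m=2m'$ then $d\equiv1\md4$, and quadratic reciprocity together with $(\frac{-d}{m'})=1$ gives
\[
\Big(\frac md\Big)=\Big(\frac2d\Big)\Big(\frac d{m'}\Big)=\Big(\frac2d\Big)\Big(\frac{-1}{m'}\Big).
\]
Either $m'\equiv1\md4$ and $d\equiv1\md8$, or $m'\equiv3\md4$ and $d\equiv5\md8$. In both cases the product is $1$, so (2) holds.

As $m\notin\cB_d$, condition (3) fails, and so $m$ is the norm of an algebraic integer of $K$. If $m$ is even, the ring of integers is $\Z[\sqrt{-d}]$ and we are done. If $m$ is odd, we obtain $4m=u^2+dv^2$ with $u\equiv v\md2$. Were $u$ and $v$ odd, the right side would be divisible by $8$. So they are even, and $m=(u/2)^2+d(v/2)^2$. This proves Theorem \ref{lower}.

\section{Proof of Proposition \ref{split}}\label{sec-split}

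Let $\cD$ be the set of primes $d\in(\Delta/2,\Delta]$ with $d\equiv a\md8$. By \eqref{sw} and the prime number theorem, $|\cD|\asymp\Delta/k_0$. In this section $q$ always denotes an odd squarefree number, and we put
\[
\cD(q)=\Big\{d\in\cD:\Big(\frac{-d}p\Big)=1\text{ for all }p\mid q\Big\},\qquad T(q)=\sum_{d\in\cD}\Big(\frac{-d}q\Big).
\]
Set
\[
z=\exp(\Delta^{1/40}),\qquad Z=\exp(\Delta^{1/20}),
\]
and let $\ns$ be the product of the distinct odd primes $p\leq z$ dividing $n$.

\subsection{The small prime factors}

\begin{lemma}\label{tsum}
We have $\sum_{1<q\leq Z}|T(q)|/q\ll\Delta/k_0^2$.
\end{lemma}

\begin{proof}
The Jacobi symbol $(\frac{\cdot}{q})$ is a primitive character modulo $q$, and $T(q)=\pm\sum_{d\in\cD}(\frac dq)$. If $1<q\leq k_0^4$, we detect the condition $d\equiv a\md8$ with characters modulo $8$ and apply \eqref{sw} to the four resulting non-principal characters modulo $8q$. This gives $T(q)\ll\Delta/k_0^3$, so these $q$ contribute $O(\Delta/k_0^2)$.

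Cover the remaining $q$ by intervals $(Q/2,Q]$, where $Q=2^ik_0^4\leq2Z$ and $i\geq1$. Given $Q$, let $j$ be the least positive integer with $\Delta^j\geq Q^2$. Then
\[
T(q)^j=\pm\sum_{\ell\leq\Delta^j}c_\ell\Big(\frac\ell q\Big),
\]
where $c_\ell$ counts the ordered $j$-tuples from $\cD$ with product $\ell$. Since $\cD$ consists of primes, $c_\ell\leq j!$, and so $\sum c_\ell^2\leq j!\,|\cD|^j\leq(j\Delta)^j$. The large sieve \eqref{ls} gives $\sum_{q\leq Q}|T(q)|^{2j}\ll(j\Delta^2)^j$. By H\"older's inequality,
\begin{equation}\label{dyadic}
\sum_{Q/2<q\leq Q}\frac{|T(q)|}q\ll j^{1/2}\Delta\,Q^{-1/(2j)}.
\end{equation}

For the intervals with $j=1$, these bounds form a geometric series with sum $O(\Delta/k_0^2)$. If $j\geq2$ then $Q^2>\Delta^{j-1}\geq\Delta^{j/2}$, so \eqref{dyadic} is $O(j^{1/2}\Delta^{7/8})$. Both $j$ and the number of intervals are $O(\log Z)$. These intervals therefore contribute $\ll(\log Z)^{3/2}\Delta^{7/8}=\Delta^{19/20}$, which is acceptable.
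\end{proof}

\begin{lemma}\label{small}
For all but $O(N/k_0)$ integers $n\leq N$ we have $|\cD(\ns)|\geq2^{-\omega(\ns)-1}|\cD|$.
\end{lemma}

\begin{proof}
At most $2N|\cD|/\Delta\ll N/k_0$ integers $n\leq N$ have a prime factor in $\cD$. Also
\[
\sum_{n\leq N}\log\ns\leq N\sum_{p\leq z}\frac{\log p}p\ll N\log z,
\]
so only $O(N\Delta^{-1/40})$ of them have $\ns>Z$. For every other $n$,
\[
2^{\omega(\ns)}|\cD(\ns)|=\sum_{d\in\cD}\prod_{p\mid\ns}\Big(1+\Big(\frac{-d}p\Big)\Big)=\sum_{q\mid\ns}T(q)\geq|\cD|-\sum_{\substack{q\mid n\\1<q\leq Z}}|T(q)|.
\]
By Lemma \ref{tsum}, the last sum has mean value $O(|\cD|/k_0)$ over $n\leq N$. Hence it exceeds $|\cD|/2$ for only $O(N/k_0)$ values of $n$.
\end{proof}

\subsection{The large prime factors}
Let $S$ be a non-empty subset of $\cD$. We call a prime $p$ \emph{biased for $S$} if $p>z$ and
\[
\#\Big\{d\in S:\Big(\frac{-d}p\Big)=1\Big\}<\frac12\Big(1-\frac1{k_0}\Big)|S|.
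\]

\begin{lemma}\label{halving}
Uniformly in $S$ and $x$, the number of primes $p\leq x$ that are biased for $S$ is $O(k_0^2\pi(x)/|S|)$.
\end{lemma}

\begin{proof}
We may assume that $x>z$, so that $\Delta\leq(\log x)^{40}$. If $d,d'\in S$ are distinct then $dd'\equiv1\md4$, and so $(\frac{-d}p)(\frac{-d'}p)=(\frac p{dd'})$ for odd $p$. This is a non-principal character of modulus at most $(\log x)^{80}$. By \eqref{sw}, its sum over $2<p\leq x$ is $O(\pi(x)/\Delta)$. Therefore
\[
\sum_{2<p\leq x}\Big(\sum_{d\in S}\Big(\frac{-d}p\Big)\Big)^2\ll|S|\pi(x)+|S|^2\frac{\pi(x)}\Delta\ll|S|\pi(x).
\]
If $p$ is biased then $p>z>\Delta$, so none of the symbols vanishes and the inner sum is less than $-|S|/k_0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
For a positive integer $m$, let $m_i$ be the product of its $i$ smallest distinct odd prime factors, or of all of them if there are fewer than $i$. Call $n$ \emph{exceptional} if it can be written as $pm$ in such a way that, for some $0\leq i\leq2k_0$, we have $|\cD(m_i)|\geq k_0^5$ and $p$ is biased for $\cD(m_i)$. Once $m$ and $i$ are fixed, so is the set $\cD(m_i)$, and Lemma \ref{halving} bounds the number of choices for $p$. The number of exceptional $n\leq N$ is thus
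\[
\ll\sum_{m\leq N}k_0\cdot\frac{k_0^2\,\pi(N/m)}{k_0^5}=\frac1{k_0^2}\sum_{p\leq N}\Big\lfloor\frac Np\Big\rfloor\ll\frac N{k_0}.
\]

Now suppose that $n$ is not exceptional, satisfies the conclusion of Lemma \ref{small}, and has $2^{\omega(n)}\leq k_0^{-7}\Delta$. Let $p_1<\dots<p_t$ be its odd prime factors, so that $t\leq\omega(n)\leq2k_0$, and put $s=\omega(\ns)$. We claim that
\begin{equation}\label{induct}
|\cD(n_i)|\geq\Big(1-\frac1{k_0}\Big)^i2^{-i-1}|\cD|\qquad(s\leq i\leq t).
\end{equation}
Throughout this range the right side is $\gg2^{-\omega(n)}\Delta/k_0\geq k_0^6$, and so it exceeds $k_0^5$.

The case $i=s$ follows from Lemma \ref{small}, since $n_s=\ns$. Suppose that \eqref{induct} holds for some $i$ with $s\leq i<t$. Put $p=p_{i+1}$ and $m=n/p$. Then $p>z$, $m_i=n_i$ and $|\cD(m_i)|\geq k_0^5$. As $n$ is not exceptional, $p$ is not biased for $\cD(n_i)$, which gives \eqref{induct} for $i+1$.

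Taking $i=t$, we find that $\cD(p_1\cdots p_t)$ is non-empty, as required.
\end{proof}

\section{Proof of Proposition \ref{class}}\label{sec-class}

Fix an odd prime $d\leq\Delta$. All characters in this section are class group characters of $\Q(\sqrt{-d})$.

\begin{lemma}\label{hyperbola}
If $\theta,\theta'$ are characters with $\theta\neq\psi_0$, then for all $x\geq1$
\[
\sum_{ab\leq x}r(a,\theta)r(b,\theta')\ll1_{\theta'=\psi_0}k_0^3x+hx^{4/5}.
\]
\end{lemma}

\begin{proof}
Write the sum as
\[
\sum_{a\leq\sqrt x}r(a,\theta)\sum_{b\leq x/a}r(b,\theta')+\sum_{b\leq\sqrt x}r(b,\theta')\sum_{\sqrt x<a\leq x/b}r(a,\theta).
\]
On applying \eqref{count} to the inner sums, this becomes
\[
1_{\theta'=\psi_0}\lambda x\sum_{a\leq\sqrt x}\frac{r(a,\theta)}a+O\Big(h\sqrt x\sum_{a\leq\sqrt x}\frac{\tau(a)}{\sqrt a}\Big).
\]
The error is $\ll hx^{3/4}\log(2x)\ll hx^{4/5}$. In the first sum, the terms with $a\leq h^2$ contribute at most $\sum_{a\leq h^2}\tau(a)/a\ll k_0^2$ in absolute value. The other terms contribute $O(1)$, by \eqref{count} and partial summation. Since $\lambda\ll k_0$, the lemma follows.
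\end{proof}

\begin{lemma}\label{orth}
If $\psi,\psi'$ are non-real characters, then
\[
\sum_{n\leq N}r(n,\psi)r(n,\psi')\ll1_{\psi'\in\{\psi,\overline\psi\}}k_0^3N+hN^{4/5}.
\]
\end{lemma}

\begin{proof}
We use the Rankin--Selberg identity
\begin{equation}\label{rs}
r(n,\psi)r(n,\psi')=\sum_{ab\ell=n}r(a,\psi\psi')\,r(b,\overline\psi\psi')\,g(\ell),
\end{equation}
where, with $\mathfrak p$ denoting a prime ideal above $p$,
\[
\sum_{\ell\geq1}g(\ell)\ell^{-s}=\prod_{p\nmid D}(1-p^{-2s})\prod_{p\mid D}\big(1-\psi\psi'(\mathfrak p)p^{-s}\big).
\]

To verify \eqref{rs} we compare Euler factors, as power series in $X=p^{-s}$. Put $\beta=\psi(\mathfrak p)$ and $\gamma=\psi'(\mathfrak p)$. If $p$ is inert, both sides give $(1-X^2)^{-1}$. If $p$ ramifies, then $\beta,\gamma\in\{\pm1\}$ and both sides give $(1-\beta\gamma X)^{-1}$. If $p$ splits, put $P(X)=(1-\beta X)(1-\overline\beta X)$. Then $\sum_jr(p^j,\psi)X^j=1/P(X)$ and $r(p^j,\psi')=(\gamma^{j+1}-\overline\gamma^{\,j+1})/(\gamma-\overline\gamma)$. The left side of \eqref{rs} therefore gives
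\[
\frac1{\gamma-\overline\gamma}\Big(\frac\gamma{P(\gamma X)}-\frac{\overline\gamma}{P(\overline\gamma X)}\Big)=\frac{1-X^2}{P(\gamma X)P(\overline\gamma X)},
\]
the cases $\gamma=\pm1$ following by continuity. This is also the Euler factor of the right side.

Since $\psi$ is not real, at most one of $\psi\psi'$ and $\overline\psi\psi'$ is trivial, and neither is unless $\psi'\in\{\psi,\overline\psi\}$. Sum \eqref{rs} over $n\leq N$, and for each $\ell\leq N$ apply Lemma \ref{hyperbola} with $x=N/\ell$. As $D$ has at most two prime factors, $\sum_\ell|g(\ell)|\ell^{-4/5}\leq4\zeta(8/5)$, and the stated bound results.
\end{proof}

\begin{proof}[Proof of Proposition \ref{class}]
Let $E(n)$ be the sum of $r(n,\psi)$ over all non-real $\psi$. Expanding the square and using Lemma \ref{orth} and \eqref{sizes}, we obtain
\begin{equation}\label{variance}
\sum_{n\leq N}E(n)^2\ll hk_0^3N+h^3N^{4/5}\ll Nk_0^4\Delta^{1/2}.
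\end{equation}
Let $n\in\cB_d$. By condition (3) and orthogonality, the sum of $r(n,\psi)$ over all $\psi$ is zero. By condition (2), each real character, and in particular $\psi_0$, contributes $r(n)$ to this sum. Hence $E(n)\leq-r(n)\leq-\Delta^{4/5}$, by condition (1). It now follows from \eqref{variance} that
\[
|\cB_d|\ll Nk_0^4\Delta^{1/2-8/5}=Nk_0^4\Delta^{-11/10}.\qedhere
\]
\end{proof}

\end{document}
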